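\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Unbounded multiplicity for the Yamabe problem on submersions]{Unbounded multiplicity of solutions to the Yamabe problem on collapsing Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
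Let $g_t$ be obtained by scaling by $t^2$ the fibers of a Riemannian submersion of closed manifolds, whose fibers have positive scalar curvature. If the base has dimension $b\geq2$, we prove that the number of pairwise non-isometric unit volume constant scalar curvature metrics in $[g_t]$ tends to infinity as $t\to0$. No symmetry or nondegeneracy is assumed, and the fibers need not be minimal or mutually isometric. If the fibers are minimal and $\scal(g_t)$ is constant along them, as in homogeneous fibrations, there are at least $c\,t^{-b}$ such metrics, for every $b\geq1$ and all small $t$. This rate is sharp for $b=1$.
\end{abstract}

\maketitle

\section{Introduction}

Every conformal class $[g]$ on a closed manifold $M$ of dimension $m\geq3$ contains a metric of constant scalar curvature, by the work of Yamabe, Trudinger, Aubin and Schoen, see \cite{LP}. Such metrics of unit volume are the \emph{solutions to the Yamabe problem} in $[g]$. In the positive case there can be many of them, and one would like to know which features of $g$ force their number to be large. Since isometries may produce copies of a single solution, we count solutions by means of
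\[
\mathfrak n(g)=\#\big\{\scal(\hat g):\hat g\in[g]\text{ has unit volume and constant scalar curvature}\big\}.
\]
This is a lower bound for the number of pairwise non-isometric solutions.

Let $\pi\colon(M,g)\to(B,g_B)$ be a Riemannian submersion of closed connected manifolds, with $b=\dim B\geq1$, and let $g_t$ be obtained from $g$ by multiplying it by $t^2$ along the fibers. Bettiol and Piccione \cite{BP} considered homogeneous fibrations $\mathsf K/\mathsf H\to\mathsf G/\mathsf H\to\mathsf G/\mathsf K$ with fibers of positive scalar curvature, where $\mathsf H$ is normal in $\mathsf K$ or $\mathsf K$ is normal in $\mathsf G$. Using equivariant bifurcation, they found $3$ solutions in $[g_t]$ for $t$ in a set accumulating at $0$. Our main result shows that positivity of the scalar curvature of the fibers already produces arbitrarily many solutions, for all small $t$.

\begin{mainthm}\label{thm:A}
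Let $\pi\colon M\to B$ be any Riemannian submersion of closed connected manifolds whose fibers have positive scalar curvature. If $\dim B\geq2$, then
\[
\lim_{t\to0}\mathfrak n(g_t)=+\infty.
\]
The same holds if $\dim B=1$, provided that $m\geq6$ and no fiber has a point at which all of its sectional curvatures are equal.
\end{mainthm}

Some positivity is necessary: the solution is unique for small $t$ if the fibers have negative scalar curvature, and also on collapsing flat tori.

Several multiplicity results for such families have appeared besides \cite{BP}. Otoba and Petean \cite{OP} obtained infinitely many bifurcation values without homogeneity, when the fibers are totally geodesic and each $g_t$ has constant scalar curvature. On products $F\times B$ with $\scal_F$ a positive constant, Petean \cite{Pe19} found $\mathrm{Cat}(B)+1$ solutions for all small $t$. Unbounded numbers of solutions were known when the structure of the base reduces the equation to an ODE, see \cite{Ko,Sc,Pe10,HP}. They were also known on the above products under conditions on the curvature of $B$. Rey and Ruiz \cite{RR} construct solutions with any given number of peaks near an isolated local extremum of $\scal_B$, if a certain dimensional constant is nonzero. Ruiz and V\'azquez Ju\'arez \cite{RV} treat cases left open there, assuming that another curvature function has a stable isolated critical point. All these constructions use conformal factors that are constant along the fibers, which is not possible in the generality of Theorem~\ref{thm:A}.

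Our second result gives a rate of growth. It covers the settings of \cite{BP,Pe19,RR,RV} and the submersions of \cite{OP} described above, and puts no condition on the base.

\begin{mainthm}\label{thm:B}
Let $\pi\colon M\to B$ be a Riemannian submersion of closed connected manifolds whose fibers $F_x$ have positive scalar curvature, with $b\geq1$. Assume one of the following:
\begin{itemize}
\item[(i)] the fibers are minimal, and $\scal(g_t)$ is constant along each fiber for small $t$;
\item[(ii)] each $F_x$ has constant scalar curvature, and $\nu\,\scal(F_x)$ is not an eigenvalue of its Laplacian, where $\nu=\nu(m,b)>0$ is given by \eqref{eq:nu}.
\end{itemize}
Then there are $c,t_0>0$ such that $\mathfrak n(g_t)\geq c\,t^{-b}$ for all $t\in\left]0,t_0\right[$.
\end{mainthm}

The exponent is sharp for $b=1$, see Example~\ref{ex:circle}. We make no claim of sharpness for $b\geq2$. We have not been able to prove the bound $c\,t^{-b}$ under the hypotheses of Theorem~\ref{thm:A} alone, nor Theorem~\ref{thm:A} for all submersions over a circle.

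Our solutions are close to sums of $k$ bumps, each modelled on a positive solution, or \emph{profile}, on some $F_x\times\R^b$. In Theorem~\ref{thm:B} the profiles are nondegenerate, and we maximize the energy over the positions of the bumps, after a reduction in the manner of \cite{FW}. This maximization, and the comparison between $k$ and $k+1$ bumps that allows $k\sim t^{-b}$, are ideas of Lin, Ni and Wei \cite{LNW} and of Ao, Wei and Zeng \cite{AWZ}, who studied a Neumann problem in Euclidean domains.

In Theorem~\ref{thm:A} the profiles may be degenerate, and there may be no way of choosing one continuously in $x$. The constructions of clusters of ground states at a maximum of a potential, due to Kang and Wei \cite{KW} and, without nondegeneracy, to Byeon and Tanaka \cite{BT}, then do not seem to apply. Instead, we use all profiles at once. We run a min-max over the mod $2$ fundamental class of a configuration space, a class whose use goes back to Bahri and Coron \cite{BC}. There are two main ingredients. One is a virial inequality showing that bumps attract each other whatever their profiles are. The other is an auxiliary functional that is subcritical, but whose critical points yield solutions of the critical equation.

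Section~\ref{sec:limit} introduces the limit problem, and Section~\ref{sec:red} carries out the reduction. The core of Theorem~\ref{thm:B} is proved in Section~\ref{sec:nondeg}. Section~\ref{sec:compact} establishes compactness of the set of profiles, and Section~\ref{sec:general} contains the core of Theorem~\ref{thm:A}. Both theorems are deduced in Section~\ref{sec:final}, which also gives examples.

\section{Variational framework and the limit problem}\label{sec:limit}

Laplacians are taken with non-negative spectrum. Replacing $B$ by a finite cover, we assume that the fibers are connected.

\subsection{Rescaling}
Let $h_t=t^{-2}g_t$, and let $d$ be the distance of $(B,t^{-2}g_B)$. Set $p=\frac{2m}{m-2}$ and $S_t=\frac{m-2}{4(m-1)}\scal(h_t)$, and consider
\begin{equation}\label{eq:main}
L_tu:=\Delta_{h_t}u+S_tu=u^{p-1},\qquad I_t(u)=\int_M\big(\tfrac12uL_tu-\tfrac1pu_+^p\big)\,\mathrm{vol}_{h_t}.
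\end{equation}
If $u>0$ is a solution, then $u^{p-2}h_t$ has scalar curvature $\frac{4(m-1)}{m-2}$ and volume $mI_t(u)$. Thus $\mathfrak n(g_t)$ is at least the number of values taken by $I_t$ on positive solutions.

Let $N_x=F_x\times T_xB$, with the product metric and points $(z,y)$. Let $\Phi_{t,x}(z,y)$ be the endpoint of the horizontal lift, starting at $z$, of the geodesic $s\mapsto\exp_x(sty)$, $s\in[0,1]$. Where $t|y|$ is less than the injectivity radius of $g_B$, this is a diffeomorphism onto its image, called the \emph{chart at $x$}. Since $\Phi_{t,x}(z,y)=\Phi_{1,x}(z,ty)$, the metric $\Phi_{t,x}^*h_t$ differs from the product metric by $O(t(1+|y|))$, together with its derivatives, uniformly in $x$. Hence $S_t$ converges uniformly to $S_0=\frac{m-2}{4(m-1)}\scal_F>0$.

Until the end of Section~\ref{sec:nondeg}, we only use that $p>2$ and that the smooth functions $S_t$ converge uniformly to a smooth $S_0>0$. In particular, the fibers may be points.

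On $N_x$, put
\[
\LL_x=\Delta+S_0,\qquad \|U\|^2=\int\big(|\nabla U|^2+S_0U^2\big),\qquad J(x,U)=\tfrac12\|U\|^2-\tfrac1p\int U_+^p.
\]
A function on $N_x$ is \emph{radial} if it depends only on $(z,|y|)$. Fix $s>\dim M$ and let $\mathcal X=W^{2,2}\cap W^{2,s}(N_x)$. Local trivializations of $\pi$ and orthonormal frames of $TB$ identify nearby spaces $N_x$, so that the coefficients of $\LL_x$ depend smoothly on $x$. Continuity in $x$ refers to these identifications.

\subsection{Decay estimates}
Let $\kappa^2=\kappa(x)^2>0$ be the first eigenvalue of $\Delta_{F_x}+S_0$, with normalized eigenfunction $\varphi>0$. Set $\vartheta=\min\{1,\frac{p-1}2\}>\frac12$ and $\kappa_\pm=(1\pm\eta)\kappa$. We fix $\eta,\sigma>0$ so small that, for all $x$,
\begin{equation}\label{eq:const}
2(\vartheta\kappa_--\sigma)>\kappa_+,\qquad p\kappa_->2\kappa_+,\qquad \LL_x\psi_\pm\geq\tfrac12S_0\psi_\pm,
\end{equation}
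where $\psi_\pm=\exp\big(\pm2\sigma\sqrt{1+|y|^2}\big)$. If $k_\tau>0$ is the heat kernel of $\Delta_{F_x}+S_0$, the Green function of $\LL_x$ is
\[
G=\int_0^\infty k_\tau(z,z')\,(4\pi\tau)^{-b/2}e^{-|y-y'|^2/4\tau}\,\mathrm d\tau .
\]
Differentiating, and using $\int k_\tau\varphi\,\mathrm dz'=e^{-\kappa^2\tau}\varphi$, we find a kernel $H>0$ such that
\begin{equation}\label{eq:green}
\nabla_yG=-H\,(y-y'),\qquad \int_{F_x}G\,\mathrm dz',\ \int_{F_x}H\,\mathrm dz'\ \geq\ c\,e^{-\kappa_+|y-y'|}.
\end{equation}

\begin{lemma}\label{lem:tails}
Let $\{y_i\}\subset T_xB$ be a set, possibly empty or infinite, with mutual distances at least $1$, and let $D(y)$ be the distance to it. Suppose that $u$ and $\LL_xu$ are bounded and non-negative, that $\LL_xu\geq c_1>0$ where $D\leq1$, and that $\LL_xu\leq\frac12\eta\kappa^2u$ where $D\geq R_1$. Then
\[
c\,e^{-\kappa_+D}\leq u\leq C\,e^{-\kappa_-D},
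\]
with $c,C>0$ depending on $u$ and $\{y_i\}$ only through $c_1$, $R_1$ and $\sup u$.
\end{lemma}

\begin{proof}
The lower bound follows from $u=\int G\,\LL_xu$ and \eqref{eq:green}. Let $\kappa'=(1-\frac\eta2)\kappa$ and $\psi=\varphi\sum_ie^{-\kappa'|y-y_i|}$. Away from the $y_i$, we have $\LL_x\psi\geq(\kappa^2-\kappa'^2)\psi\geq\frac12\eta\kappa^2\psi$. The operator $\LL_x-\frac12\eta\kappa^2$ has the strict supersolution $\varphi$, so it obeys the maximum principle for bounded functions. Hence $u\leq C\psi\leq Ce^{-\kappa_-D}$.
\end{proof}

\subsection{Families of profiles}
Let $Z_1,\dots,Z_n$, $n\geq0$, be smooth compactly supported radial functions on $\bigsqcup_xN_x=\pi^*TB$ that are linearly independent on each $N_x$. Write $\lambda\cdot Z=\sum\lambda_\alpha Z_\alpha$ and $Z(U)=(\int UZ_\alpha)_\alpha\in\R^n$. Fix a nonzero smooth function $\rho(|y|)\geq0$ supported in $|y|\leq1$. For $v\in T_xB$ let $T_v=\rho(|y|)\langle y,v\rangle$, and define $T(U)\in T_xB$ by $\langle T(U),v\rangle=\int UT_v$. For $U\in\mathcal X$, the operator
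\[
\mathcal B_U(\phi,\lambda,\mu)=\big(\LL_x\phi-(p-1)U_+^{p-2}\phi-\lambda\cdot Z-T_\mu,\ Z(\phi),\ T(\phi)\big)
\]
maps $\mathcal X\times\R^n\times T_xB$ to $(L^2\cap L^s)\times\R^n\times T_xB$, and is Fredholm of index $0$.

An \emph{admissible family} consists of a compact set $\OO\subset B\times\R^n$, positive radial functions $U=U(x,\xi)\in\mathcal X$ and vectors $\lambda=\lambda(x,\xi)\in\R^n$, continuous on $\OO$, such that:
\begin{itemize}
\item[(A1)] $\LL_xU=U^{p-1}+\lambda\cdot Z$, \ $Z(U)=\xi$, \ and $|\lambda\cdot Z|\leq\frac12U^{p-1}$;
\item[(A2)] $\mathcal B_U$ is injective;
\item[(A3)] $\int U\,\partial_vT_v>0$ for all $v\neq0$.
\end{itemize}
We set $f(x,\xi)=J(x,U(x,\xi))$. By compactness the functions $U$ decay uniformly, so Lemma~\ref{lem:tails} and Schauder estimates give
\begin{equation}\label{eq:decay}
U+|\nabla U|+|\nabla^2U|\leq Ce^{-\kappa_-|y|}.
\end{equation}

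\begin{lemma}\label{lem:radial}
Let $V\in\mathcal X$ be a positive radial solution of $\LL_xV=\omega V^{q-1}$, where $q>2$ and $\omega=\omega(|y|)$ is smooth, positive and non-increasing. Then $\partial_{|y|}V<0$ for $y\neq0$. If $\omega=1$ and $q=p$, then $V$ satisfies {\rm(A3)}, and every $(\phi,\lambda,\mu)\in\ker\mathcal B_V$ has $\mu=0$ and $\phi$ radial.
\end{lemma}

\begin{proof}
Reflections in hyperplanes of $T_xB$ commute with $\LL_x$, while $S_0>0$ and $V\to0$ at infinity. So the method of moving planes \cite{GNN} applies in the variable $y$. A plane moving towards the origin can only stop at a plane of symmetry of $V$, and a radial decaying function has none that misses the origin. Hopf's lemma then gives $\partial_{|y|}V<0$. Consequently $\int V\partial_vT_v=-\int T_v\partial_vV>0$.

Let $(\phi,\lambda,\mu)\in\ker\mathcal B_V$. Pairing the equation with $\partial_\mu V$, which solves the linearized equation and is orthogonal to radial functions, gives $\int T_\mu\partial_\mu V=0$. Thus $\mu=0$. For $v\neq0$, the odd part of $\phi$ under reflection in $v^\perp$ solves the linearized equation on $\{\langle y,v\rangle>0\}$ with Dirichlet condition. So does the positive function $-\partial_vV$, which therefore spans the kernel of this problem. Since $T(\phi)=0$, the odd part vanishes. As $v$ is arbitrary, $\phi$ is radial.
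\end{proof}

\section{Reduction on collapsing Riemannian submersions}\label{sec:red}

Fix an admissible family. A \emph{configuration} $(\bx,\bxi)$ consists of $k\geq0$ points $(x_i,\xi_i)\in\OO$ with $d_{ij}:=d(x_i,x_j)\geq R$ for $i\neq j$. We denote by $\mathbf Z_i$ and $\mathbf T_i$ the functions $Z$ and $T$ carried to $M$ by the chart at $x_i$, and also the corresponding integrals with respect to $h_t$. Let $\theta$ be a cutoff function equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty[$. Let $W$ be the function on $M$ equal to $\theta(|y|/R)\,U(x_i,\xi_i)$ in the chart at each $x_i$, and to zero elsewhere.

``For $R$ large and $t$ small'' means for $R\geq R_*$ and $t<t(R)$. We write $o(1)$ for quantities that tend to $0$ as $t\to0$ with $R$ fixed, and $\varepsilon$ for those that tend to $0$ when first $t\to0$ and then $R\to\infty$. In this section and the next, \emph{all estimates are uniform in $k$ and in the configuration}, and $c,C$ do not depend on $R$ unless so indicated.

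\begin{lemma}\label{lem:linear}
There is $r>0$ such that the following holds for $R$ large and $t$ small. If $\Theta,h\in C^0(M)$ and $\|\Theta-(p-1)W^{p-2}\|_\infty\leq r$, then the system
\[
L_t\phi-\Theta\phi=h+\sum_i\big(\lambda_i\cdot\mathbf Z_i+\mathbf T_{i,\mu_i}\big),\qquad\big(\mathbf Z_i(\phi),\mathbf T_i(\phi)\big)=\zeta_i
\]
has a unique solution $(\phi,\lambda_i,\mu_i)$. For each weight $w=e^{\sigma d(\pi(\cdot),A)}$, $\emptyset\neq A\subset B$,
\[
\|w\phi\|_\infty+\max_iw(x_i)(|\lambda_i|+|\mu_i|)\leq C\big(\|wh\|_\infty+\max_iw(x_i)|\zeta_i|\big).
\]
\end{lemma}

\begin{proof}
The system has index $0$, so it suffices to prove the estimate. Testing with $\mathbf Z_i$ and $\mathbf T_i$ gives $w(x_i)(|\lambda_i|+|\mu_i|)\leq C(\|w\phi\|_\infty+\|wh\|_\infty)$. If the estimate fails, there is thus a sequence with $r\to0$, $R\to\infty$, $t\to0$ and $\|w\phi\|_\infty=1$, along which the right hand side tends to $0$. Let $x$ be the projection of a point where $w|\phi|=1$. If $x$ stays at bounded distance from some $x_i$, replace it by $x_i$.

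In the chart at $x$, a subsequence of $w(x)\phi$ converges locally to some $\phi_\infty\neq0$ with $|\phi_\infty|\leq e^{\sigma|y|}$. It solves either $\LL_x\phi_\infty=0$, or $\mathcal B_U(\phi_\infty,\lambda,\mu)=0$ for a member $U$ of the family. Outside a compact set, compare $\pm\phi_\infty$ with $C\psi_-+\delta\psi_+$ and let $\delta\to0$. This shows that $\phi_\infty$ decays exponentially, so $\phi_\infty\in\mathcal X$, contradicting the positivity of $\LL_x$ or (A2).
\end{proof}

\begin{proposition}\label{prop:red}
For $R$ large and $t$ small, each configuration with $k\geq1$ determines a solution $u>0$ of
\begin{equation}\label{eq:proj}
L_tu=u^{p-1}+\sum_i\big(\lambda_i\cdot\mathbf Z_i+\mathbf T_{i,\mu_i}\big),\qquad\mathbf Z_i(u)=\xi_i,\qquad\mathbf T_i(u)=0.
\end{equation}
The function $u$ is independent of the order of the points, and $(u,\lambda_i,\mu_i)$ is of class $C^1$ in $(\bx,\bxi)$. With $\FF(\bx,\bxi)=I_t(u)$, the following hold:
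\begin{itemize}
\item[(a)] $\|u-W\|_\infty+|\lambda_i-\lambda(x_i,\xi_i)|+|\mu_i|\leq\varepsilon$, and $|\FF-\sum_if(x_i,\xi_i)|\leq k\varepsilon$;
\item[(b)] $\partial_{\xi_i}\FF=\lambda_i$ and, where $\lambda_i=0$, we have in the chart at $x_i$
\[
\partial_{x_i}\FF(tv)=\int u\,\partial_vT_{\mu_i}+O(t)|\mu_i||v|;
\]
\item[(c)] at an interior critical point of $\FF$, the function $u$ solves \eqref{eq:main}.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w$ be the weight with $A=\{x_1,\dots,x_k\}$. By \eqref{eq:decay}, the error $E=L_tW-W^{p-1}-\sum\lambda(x_i,\xi_i)\cdot\mathbf Z_i$ has $\|wE\|_\infty\leq\varepsilon$, and $W$ satisfies the constraints up to $o(1)$. Replace $u^{p-1}$ by $u_+^{p-1}$ in \eqref{eq:proj}. For $\phi=u-W$, it becomes the system of Lemma~\ref{lem:linear} with $\Theta=(p-1)W^{p-2}$ and
\[
h=(W+\phi)_+^{p-1}-W^{p-1}-\Theta\phi-E.
\]
Since $\tau\mapsto\tau_+^{p-1}$ is $C^1$, that lemma with $A=B$ yields a contraction on a ball of fixed small radius in $C^0(M)$. The fixed point and the corrections to the multipliers are of size $\varepsilon$. Uniqueness in this ball and the Implicit Function Theorem give the symmetry and the $C^1$ dependence. By (A1), the right hand side of the equation is at least $\frac14u_+^{p-1}$, so $u>0$.

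Applying Lemma~\ref{lem:linear} again, with $\Theta=(u^{p-1}-W^{p-1})/\phi$ and $h=-E$, we get $\|w\phi\|_\infty\leq\varepsilon$. Now $\int w^{-1}\leq Ck$ and $\FF=(\frac12-\frac1p)\int u^p+\frac12\sum\lambda_i\cdot\xi_i$, with the analogous formula for $f$. This proves (a).

Along any variation, $\dot\FF=\sum_j\big(\lambda_j\cdot\mathbf Z_j(\dot u)+\langle\mu_j,\mathbf T_j(\dot u)\rangle\big)$. When $x_i$ moves with velocity $tv$ and $\mu$ is parallel, the derivative of $\mathbf T_{i,\mu}$ is $-\partial_vT_\mu+O(t)|\mu||v|$. Differentiating the constraints gives (b). At a critical point, $\lambda_i=0$, and (a), (b) and (A3) give $0=\partial_{x_i}\FF(t\mu_i)\geq c|\mu_i|^2$. This proves (c).
\end{proof}

For $k=0$ we set $u=0$ and $\FF=0$. We will repeatedly use the following consequence of (a). Fix $R$ large and let $t\to0$, with arbitrary configurations and with base points converging to $x$. In the charts at these base points, a subsequence of $u$ converges in $C^1_{\rm loc}$ to a function $u_\infty$ on $N_x$, and the $x_i$ at bounded distance converge to points $y_i$ with $|y_i-y_j|\geq R$. Lemma~\ref{lem:tails} applies to $u_\infty$, so
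\begin{equation}\label{eq:tails}
c\,e^{-\kappa_+D(y)}\leq u_\infty\leq Ce^{-\kappa_-D(y)},\qquad D(y)=\inf_i|y-y_i|.
\end{equation}

\section{Solutions with nondegenerate profiles}\label{sec:nondeg}

In this section we assume that there is an admissible family with $n=0$ and $\OO=B$. We denote it by $V_x$, and its energy by $f(x)>0$. The next lemma measures the cost of inserting one bump.

\begin{lemma}\label{lem:insert}
Let $R$ be large, let $\bx$ be a configuration, and let $x_0\in B$ be at distance $D\geq R$ from it. Then, with $\kappa_\pm=\kappa_\pm(x_0)$,
\[
-Ce^{-\kappa_-D/2}-o(1)\leq\FF(\bx,x_0)-\FF(\bx)-f(x_0)\leq-c\,e^{-\kappa_+D}+o(1).
\]
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be the solutions for $\bx$ and $(\bx,x_0)$, and write $L_tu=u^{p-1}+\tau$ and $L_tu'=u'^{\,p-1}+\tau'$. Work in the chart at $x_0$, with the weight $w$ given by $A=\{x_0\}$. Put $V=\theta(\sqrt t\,|y|)V_{x_0}$ and $E_0=L_tV-V^{p-1}$. By \eqref{eq:decay},
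\[
\|wE_0\|_\infty=o(1),\qquad\mathbf T_0(V)=o(1),\qquad I_t(V)=f(x_0)+o(1).
\]
Let $\bar u=u+V$ and $E=\bar u^{p-1}-u^{p-1}-V^{p-1}$, so that $0\leq E\leq C(uV)^\vartheta$. By \eqref{eq:tails}, $uV\leq Ce^{-\kappa_-\max\{D,|y|\}}+o(1)$ on bounded sets, while $wV^\vartheta\to0$ uniformly as $|y|\to\infty$. Setting $\beta=e^{-(\vartheta\kappa_--\sigma)D}$, we obtain $\|wE\|_\infty\leq C\beta+o(1)$.

The function $\phi=u'-\bar u$ satisfies
\[
L_t\phi-\Theta\phi=E-E_0+\tau'-\tau,\qquad\Theta=(u'^{\,p-1}-\bar u^{p-1})/\phi.
\]
Moreover, $\mathbf T_0(\phi)=-\mathbf T_0(\bar u)$ and $\mathbf T_i(\phi)=-\mathbf T_i(V)$ for $i\geq1$, so $w(x_i)|\mathbf T_i(\phi)|\leq C\beta+o(1)$ for all $i\geq0$. Lemma~\ref{lem:linear}, applied to the configuration $(\bx,x_0)$, gives
\[
\|w\phi\|_\infty+\|w(\tau'-\tau)\|_\infty\leq C\beta+o(1).
\]
The $L^2$ gradients of $I_t$ at $u'$ and $\bar u$ are $\tau'$ and $\tau+E_0-E$. Also $\int\tau u=\int\tau u'=0$ by the constraints, and $\int w^{-2}\leq C$. Therefore
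\[
I_t(u')-I_t(\bar u)=\tfrac12\int(\tau'+\tau+E_0-E)\phi+O\Big(\int\phi^2\Big)=-\int\tau V+O(\beta^2)+o(1).
\]
On the other hand, expanding $I_t(u+V)$ gives
\[
I_t(\bar u)=I_t(u)+I_t(V)+\int\tau V-\int\Lambda,\qquad\Lambda=\int_0^V\big((u+s)^{p-1}-u^{p-1}-s^{p-1}\big)\,\mathrm ds.
\]
Adding these identities,
\[
\FF(\bx,x_0)-\FF(\bx)-f(x_0)=-\int\Lambda+O(\beta^2)+o(1).
\]
We have $0\leq\Lambda\leq CuV$, so $\int\Lambda\leq Ce^{-\kappa_-D/2}+o(1)$. Where $|y|\leq1$, the function $u$ is small and $V\geq c$, so $\Lambda\geq V^{p-1}u-u^{p-1}V\geq cu$. Hence $\int\Lambda\geq c\,e^{-\kappa_+D}-o(1)$ by \eqref{eq:tails}. Finally, by \eqref{eq:const}, $\beta^2e^{\kappa_+D}$ is as small as we wish when $R$ is large.
\end{proof}

\begin{theorem}\label{thm:nondeg}
Suppose that there is an admissible family with $n=0$ and $\OO=B$. Then there are $c_0,t_0>0$ such that, for $t<t_0$ and $1\leq k\leq c_0t^{-b}$, equation \eqref{eq:main} has a positive solution $u_k$ with $k$ bumps, and $I_t(u_k)$ is strictly increasing in $k$.
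\end{theorem}

\begin{proof}
Fix $R$ large and let $f_*=\max f$. By Lemma~\ref{lem:insert}, there is $\delta=\delta(R)\in\left]0,f_*\right[$ such that, for $t$ small,
\begin{equation}\label{eq:contact}
\FF(\bx,x_0)\leq\FF(\bx)+f_*-\delta\qquad\text{if }d(x_0,\bx)=R.
\end{equation}
By the same lemma, there are $D_0\geq R$ and a nonempty open set $\Omega\subset B$, both independent of $t$, such that
\begin{equation}\label{eq:hole}
\FF(\bx,x_0)\geq\FF(\bx)+f_*-\delta/2\qquad\text{if }x_0\in\Omega\text{ and }d(x_0,\bx)\geq D_0.
\end{equation}
Comparing volumes, we find $c_0>0$ such that $c_0t^{-b}$ balls of $d$-radius $D_0$ cannot cover $\Omega$.

Let $m_k$ be the maximum of $\FF$ on the compact set of configurations of $k$ points. By induction and \eqref{eq:hole}, for $1\leq k\leq c_0t^{-b}$ this set is nonempty and $m_k\geq m_{k-1}+f_*-\delta/2$. If a maximizer had two points at distance $R$, removing one of them and using \eqref{eq:contact} would give $m_k\leq m_{k-1}+f_*-\delta$. So the maximizers are interior, and Proposition~\ref{prop:red}(c) gives a solution with energy $m_k>m_{k-1}$.
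\end{proof}

\section{Profiles on general fibers}\label{sec:compact}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:A}. In particular $p=\frac{2m}{m-2}$, and $\LL_x$ is the conformal Laplacian of $N_x$.

The Weyl tensor of $N_x$ vanishes nowhere. Indeed, at a zero we would have $\sec(X,Y)=P(X,X)+P(Y,Y)$ for all orthonormal $X,Y$, where $P$ is the Schouten tensor. Mixed planes are flat, so all sectional curvatures of $F_x$ at that point would equal $-2P(v,v)$, for every unit $v\in T_xB$. This is excluded if $b=1$. If $b\geq2$, the planes in $T_xB$ are flat too, so $P(v,v)=0$, contradicting $\scal_F>0$.

\subsection{Compactness}
We use the following local result. Part (a) and the inequality in (b) are among the local estimates of Li and Zhang \cite{LZ}. The rest of (b) comes from the local blow-up analysis of Marques \cite{Ma}: in these dimensions, isolated blow-up points are simple and obey the Pohozaev sign restriction.

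\begin{theorem}\label{thm:cited}
Let $\gamma_j\to\gamma$ be smoothly converging metrics on a ball centered at $0\in\R^m$, and let $q_j\leq p$ with $q_j\to p$. Let $v_j>0$ solve $\Delta_{\gamma_j}v_j+\frac{m-2}{4(m-1)}\scal(\gamma_j)v_j=v_j^{q_j-1}$, with $v_j(0)=\sup v_j\to\infty$.
\begin{itemize}
\item[(a)] If $m\geq6$, then the Weyl tensor of $\gamma$ vanishes at $0$.
\item[(b)] If $m=4,5$, then $v_j(0)v_j(\zeta)\leq C|\zeta|^{2-m}$ near $0$. On a punctured neighborhood of $0$, a subsequence of $v_j(0)v_j$ converges to a positive function $h$ in the kernel of the conformal Laplacian of $\gamma$. In conformal normal coordinates, $h=\alpha|\zeta|^{2-m}+A+o(1)$ as $\zeta\to0$, with $\alpha>0$ and $A\leq0$.
\end{itemize}
\end{theorem}

We also need a positive mass theorem of Akutagawa, Florit and Petean \cite[Section 4, proof of Theorem 1.3]{AFP}. If $F$ is closed with positive scalar curvature, $b\geq2$ and $\dim F+b\in\{4,5\}$, then the constant term of the minimal Green function of $F\times\R^b$, in conformal normal coordinates at its pole, is positive.

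Let $\omega$ be a smooth positive non-increasing function on $[0,\infty[$ that equals $1$ on $[0,1]$ and tends to $0$. For $2<q\leq p$, set $\omega_q=\omega((p-q)|y|)$. Let $\mathcal H=\bigsqcup_x\mathcal H_x$, where $\mathcal H_x$ is the space of radial functions in $H^1(N_x)$, and let
\[
J_q(x,U)=\tfrac12\|U\|^2-\tfrac1q\int\omega_qU_+^q,\qquad\KK_q=\{(x,V)\in\mathcal H:V\neq0,\ J_q'(x,V)=0\}.
\]
Primes denote derivatives in $U$. Note that $J_p=J$. For $q<p$, the map $U\mapsto\omega_qU_+^{q-1}$ is compact from $H^1$ to its dual. So $J_q$ satisfies the Palais--Smale condition, also with $x$ varying, and $\KK_q\neq\emptyset$ by the Mountain Pass Theorem. Elements of $\KK_q$ are smooth, positive and decaying; for $q=p$, see \cite{Tr}.

\begin{proposition}\label{prop:compact}
There are $q_0\in\left]2,p\right[$ and $C$ such that $V\leq\overline V:=Ce^{-2\sigma|y|}$ for all $(x,V)\in\KK_q$ and $q\in[q_0,p]$. The set of these triples $(q,x,V)$ is compact in the topology of $\mathcal X$.
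\end{proposition}

\begin{proof}
First we bound $\max V$. Suppose that $q_j\to p$, $x_j\to x$ and $M_j=\max V_j\to\infty$. By Lemma~\ref{lem:radial}, the maxima are attained on $\{y=0\}$, near which $\omega_{q_j}=1$. We may assume that they converge to a point $P$. If $m\geq6$, this contradicts Theorem~\ref{thm:cited}(a).

If $m=4,5$, then $b\geq2$, and $M_jV_j\to h$ in $L^1$ near $P$ by Theorem~\ref{thm:cited}(b). So the measures $M_jV_j^{q_j-1}$ converge near $P$ to $\LL_xh=\alpha'\delta_P$, with $\alpha'>0$. The Green representation of $V_j$ then gives $h\geq\alpha'G(P,\cdot)$. Both sides have the same pole, so $A>0$ by the positive mass theorem above. This contradicts (b). Hence $V$, and then $|\nabla V|$, are uniformly bounded for $q$ near $p$.

Next we prove uniform decay. Let $|y_0|=2\varrho$, with $\varrho\geq1$ and $3\varrho(p-q)\leq1$. On the ball $|y-y_0|<\varrho$, the function $-\partial_{y_0}V$ is a positive solution of the linearized equation, so the linearized operator is non-negative there. Test it with $\zeta^\ell V$, where $\zeta$ is a standard cutoff function of this ball and $\ell=\frac q{q-2}$. This gives
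\[
(q-2)\int\zeta^{2\ell}V^q\leq\int|\nabla\zeta^\ell|^2V^2\leq C\varrho^{-2}\int\zeta^{2\ell-2}V^2.
\]
By H\"older's inequality, $\int\zeta^{2\ell}V^q\leq C\varrho^{b-2\ell}\leq C\varrho^{b-m}$. Using the gradient bound and monotonicity, we can therefore fix $\varrho$, and then $q_0$, so that $V^{q-2}\leq\frac12S_0$ for $|y|\geq2\varrho$. Comparison with $\psi_-$ gives $V\leq\overline V$. Finally, $\max V^{q-2}\geq\min S_0$ by the maximum principle, and compactness follows from Schauder estimates.
\end{proof}

\subsection{An admissible family containing all profiles}
For $r_0>0$, let
\[
\mathcal U=\big\{(x,U)\in\mathcal H:\|(|U|-\overline V)_+\|_{L^2\cap L^p}<r_0\big\}.
\]
This open set contains the zero section and all $\KK_q$, $q\in[q_0,p]$.

\begin{lemma}\label{lem:mono}
One can choose $r_0$ and $Z_1,\dots,Z_n$ so that, for all $q\in[q_0,p]$ and $(x,U),(x,U')\in\mathcal U$,
\begin{equation}\label{eq:mono}
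\tfrac12\|U-U'\|^2\leq\big\langle J_q'(x,U)-J_q'(x,U'),U-U'\big\rangle+|Z(U-U')|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=U-U'$. By the H\"older and Sobolev inequalities, for $r_0\leq1$,
\[
\int\omega_q\big(U_+^{q-1}-(U')_+^{q-1}\big)\phi\leq C_1\int\overline V^{\,q_0-2}\phi^2+Cr_0^{q_0-2}\|\phi\|^2.
\]
Choose $r_0$ so that the last term is at most $\frac14\|\phi\|^2$. The first term on the right is a compact quadratic form on $\mathcal H_x$. So, for given $x$, it is at most $\frac18\|\phi\|^2+|Z(\phi)|^2$ for a suitable finite collection $Z$ of smooth compactly supported radial functions. With $\frac16$ in place of $\frac18$, this persists for nearby $x$. Use a finite cover of $B$ and cutoff functions, and take the union of the collections.

To achieve linear independence, add to each $Z_\alpha$ a small nonzero function of $|y|$ alone, with compact support disjoint from those of all the other functions involved. The bound then still holds with $\frac14$.
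\end{proof}

Let $(x,V)\in\KK_p$. Linearizing \eqref{eq:mono} at $V$ shows that $J_p''(x,V)$ is positive definite on radial functions with $Z(\phi)=0$. Together with Lemma~\ref{lem:radial}, this shows that $\mathcal B_V$ is injective. We may thus apply the Implicit Function Theorem to
\begin{equation}\label{eq:onebody}
\LL_xU=\omega_qU_+^{q-1}+\lambda\cdot Z,\qquad Z(U)=\xi,
\end{equation}
for radial $U\in\mathcal X$, with parameters $(x,\xi,q)$ near $(x,Z(V),p)$ and $q\leq p$. By \eqref{eq:mono}, problem \eqref{eq:onebody} has \emph{at most one solution in $\mathcal U$}, so the local solutions agree on overlaps.

We obtain a compact neighborhood $\OO$ of $\{(x,Z(V)):(x,V)\in\KK_p\}$ and, for $q$ near $p$, solutions $U_q(x,\xi)\in\mathcal U$ and $\lambda_q(x,\xi)$ on $\OO$. They are $C^1$ in $(x,\xi)$ and continuous in $(x,\xi,q)$. The function $f_q(x,\xi)=J_q(x,U_q(x,\xi))$ satisfies $\partial_\xi f_q=\lambda_q$. If $\OO$ is small, then $U_p$ is close to $\KK_p$ in $\mathcal X$ and $\lambda_p$ is small. So (A1)--(A3) hold, $U_p>0$ by the maximum principle, and $U_p$ is an admissible family.

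By the Sobolev inequality, there are $r_*,a>0$ such that $J_q\geq3a$ on $\{\|U\|=r_*\}$ for all $q\in[q_0,p]$. A point of $\KK_q$ maximizes $J_q$ on its ray, so $J_q\geq3a$ on $\KK_q$. Shrinking $\OO$, we assume that $f_p>2a$ on $\OO$.

\section{Solutions on general submersions}\label{sec:general}

Let $\FF$ be the function given by Proposition~\ref{prop:red} for the family $U_p$. We now fix the number $k\geq1$ of bumps, and allow $R$ and $t$ to depend on it.

\subsection{Attraction of bumps}

\begin{lemma}\label{lem:virial}
For $R$ large and $t$ small, the following holds. If $\partial_{\bxi}\FF=0$ at a configuration with $\min d_{ij}=R+1$, then there is a tangent vector $\mathbf v$ at $\bx$ along which $\FF$, and every $d_{ij}$ that equals $R+1$, have negative derivative.
\end{lemma}

\begin{proof}
Fix $R$ large and suppose that this fails along a sequence $t\to0$. After passing to a subsequence, the points split into clusters: mutual distances converge within a cluster, and tend to infinity between clusters. In each cluster, choose a point $x$, write $x_i=\exp_x(ty_i)$, and let $\mathbf v$ be the velocity at $s=0$ of $\exp_x((1-s)ty_i)$. For large terms of the sequence, all distances within a cluster have negative derivative.

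In the limit, each cluster gives points $y_i$ with $|y_i-y_j|\geq R$ and a function $u$ on $N_x$ that satisfies \eqref{eq:tails} and
\[
\varrho:=\LL_xu=u^{p-1}+\sum_iT_{\mu_i}(\cdot-y_i)\geq\tfrac14u^{p-1}.
\]
By Proposition~\ref{prop:red}(b), the derivative of $\FF$ along $\mathbf v$ converges to the sum over all clusters of
\[
-\sum_i\langle P_i,y_i\rangle,\qquad P_i=-\int T_{\mu_i}(\cdot-y_i)\,\nabla_yu.
\]
A cluster with one point contributes $0$. We show that $\sum_i\langle P_i,y_i\rangle>0$ for every other cluster. As there is at least one, this is a contradiction.

Let $\Omega_i\subset N_x$ be the set where $y_i$ is a point of the cluster nearest to $y$, with outer normal $\mathbf n$. Then
\[
P_i=\frac1p\int_{\partial\Omega_i}u^p\,\mathbf n-\int_{\Omega_i}\varrho\,\nabla_yu .
\]
Substitute $u=\int G\varrho$ and use \eqref{eq:green}. The integrals over $\Omega_i\times\Omega_i$ vanish by antisymmetry. Writing $\ell_{ij}=|y_i-y_j|$ and $\varrho'=\varrho(z',y')$, we get
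\[
\sum_i\langle P_i,y_i\rangle=\sum_{i<j}\left(\int_{\Omega_i}\int_{\Omega_j}H\varrho\varrho'\,\langle y-y',y_i-y_j\rangle-\frac{\ell_{ij}}p\int_{\Omega_i\cap\Omega_j}u^p\right).
\]
The bisector of $y_i$ and $y_j$ separates $\Omega_i$ from $\Omega_j$, so the integrand of the double integral is non-negative. Restricting it to $|y-y_i|\leq1$ and $|y'-y_j|\leq1$, we see from \eqref{eq:green} that the double integral is at least $c\,e^{-\kappa_+\ell_{ij}}$.

On the face $\Omega_i\cap\Omega_j$, we have $D(y)=|y-y_i|\geq\ell_{ij}/2$. By \eqref{eq:tails}, the term subtracted is at most $C\ell_{ij}^{\,b}e^{-p\kappa_-\ell_{ij}/2}$. Since $p\kappa_->2\kappa_+$ and $\ell_{ij}\geq R$, every summand is positive for $R$ large.
\end{proof}

\subsection{The auxiliary functional}
Choose a continuous function $\chi\colon\mathcal H\to[0,1]$ that equals $1$ on an open neighborhood $\mathcal W_0$ of $\KK_p$, and whose gradient in $U$ is continuous, bounded and uniformly Lipschitz in $U$. We require that $\supp\chi$ be a bounded subset of $\mathcal U$ on which $(x,Z(U))\in\operatorname{int}\OO$, and on which $J_q>2a$ for all $q$ near $p$. Since $\KK_p$ is compact, such a function can be built from finitely many bump functions of $x$ and of $\|U-V\|^2$, with $V$ in $\KK_p$.

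There is $\varepsilon_1>0$ such that, for all $q$ near $p$,
\begin{equation}\label{eq:gap}
\KK_q\subset\mathcal W_0,\qquad\|J_q'\|\geq\varepsilon_1\ \text{ on }\supp\chi\setminus\mathcal W_0.
\end{equation}
The inclusion follows from Proposition~\ref{prop:compact}. For the inequality, let $q_j\to p$ and $(x_j,U_j)\in\supp\chi$, with $J_{q_j}'(x_j,U_j)\to0$. Along a subsequence, $x_j\to x$ and $U_j$ converges weakly to a critical point $U$ of $J_p(x,\cdot)$, so $0\leq U\leq\overline V$. Applying \eqref{eq:mono} to $U_j$ and $U$ shows that the convergence is strong. Then $J_p(x,U)\geq2a$, so $(x,U)\in\KK_p$, and $(x_j,U_j)\in\mathcal W_0$ for large $j$.

Let $X$ be the space of \emph{unordered} $k$-tuples $\{(x_i,U_i)\}\subset\mathcal H$ with all $d_{ij}>R$. For $q<p$, define on $X$
\begin{equation}\label{eq:E}
\EE=\sum_iJ_q(x_i,U_i)+\Big(\prod_i\chi(x_i,U_i)\Big)\,\mathcal R\big(\bx,Z(U_1),\dots,Z(U_k)\big),
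\end{equation}
where $\mathcal R(\bx,\bxi)=\FF(\bx,\bxi)-\sum_if_q(x_i,\xi_i)$. Let $\nabla$ denote the gradient in $(U_1,\dots,U_k)$, with $\bx$ fixed. By Proposition~\ref{prop:red}(a),(b), both $\mathcal R$ and $\partial_{\bxi}\mathcal R$ are uniformly small if $q$ is near $p$, $R$ is large and $t$ is small. We fix $q$ and $R$, and take $t$ small, so that Lemma~\ref{lem:virial} and \eqref{eq:gap} hold, and the last term of \eqref{eq:E} has gradient of norm at most $\varepsilon_1/2$. Set
\begin{align*}
Y&=\{\text{some }d_{ij}\leq R+1,\text{ or some }J_q(x_i,U_i)\leq a\}\subset X,\\
X_0&=\{\text{all }d_{ij}\geq R+1,\text{ and all }J_q(x_i,U_i)\geq a\}\supset X\setminus Y.
\end{align*}

\begin{lemma}\label{lem:PS}
A sequence in $X_0$ along which $\EE$ is bounded and $\nabla\EE\to0$ has a convergent subsequence. At a point of $X_0$ where $\nabla\EE=0$, all $(x_i,U_i)$ lie in $\mathcal W_0$ and, with $\xi_i=Z(U_i)$,
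\[
\partial_{\bxi}\FF(\bx,\bxi)=0,\qquad\partial_{\bx}\EE=\partial_{\bx}\FF(\bx,\bxi).
\]
Here $\partial_{\bx}\EE$ is computed in any local identification of the spaces $N_x$.
\end{lemma}

\begin{proof}
Suppose that, for infinitely many terms, some component lies outside $\supp\chi$. Near these terms, $\EE=\sum J_q$. Each component is then a Palais--Smale sequence of $J_q$ at levels at least $a$, so it subconverges to $\KK_q\subset\mathcal W_0$, a contradiction. Thus all components eventually lie in $\supp\chi$, hence in $\mathcal W_0$ by \eqref{eq:gap}. There,
\[
\nabla_{U_i}\EE=J_q'(x_i,U_i)+\partial_{\xi_i}\mathcal R\cdot Z,
\]
which is a compact perturbation of the identity because $q<p$. So a subsequence converges.

The same reasoning places the components of a zero of $\nabla\EE$ in $\mathcal W_0$. Each $U_i$ then solves \eqref{eq:onebody} with $\lambda=-\partial_{\xi_i}\mathcal R$. By uniqueness, $U_i=U_q(x_i,\xi_i)$ and $\lambda=\partial_\xi f_q$, which means that $\partial_{\xi_i}\FF=0$. Near this point, $\EE$ is $C^1$ in a local identification, and it equals $\FF(\bx',\bxi)$ at $\{(x_i',U_q(x_i',\xi_i))\}$. Differentiating in $\bx'$ and using $\nabla\EE=0$ gives the last formula.
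\end{proof}

\subsection{Min-max}

\begin{theorem}\label{thm:general}
Under the hypotheses of Theorem~\ref{thm:A}, there are $a,a'>0$ with the following property. For each $k\geq1$ and all sufficiently small $t$, equation \eqref{eq:main} has a positive solution $u$ with $k$ bumps and $ak\leq I_t(u)\leq a'k$.
\end{theorem}

\begin{proof}
Let $\psi_x\in\mathcal H_x$ be the positive multiple of $e^{-|y|^2}$ of norm $1$. Take $s_*>r_*$ with $J_q(x,s_*\psi_x)\leq0$ for all $x$. Let $Q$ be the manifold of unordered $k$-tuples $\{(x_i,s_i)\}\subset B\times\R$ with distinct $x_i$. Let $\Gamma\subset Q$ be the compact subset where all $d_{ij}\geq R+1$ and all $s_i\in[0,s_*]$. The map
\[
\gamma_0\colon\Gamma\to X,\qquad\{(x_i,s_i)\}\mapsto\{(x_i,s_i\psi_{x_i})\},
\]
sends the topological boundary $\partial\Gamma$ into $Y$. Define
\[
\mathbf c=\inf_\gamma\ \sup\{\EE(P):P\in\gamma(\Gamma)\setminus Y\},
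\]
where $\gamma$ ranges over the maps $(\Gamma,\partial\Gamma)\to(X,Y)$ homotopic to $\gamma_0$ as maps of pairs.

We claim that $\mathbf c$ is finite. Define $\mathsf p\colon X\to Q$ by $\{(x_i,U_i)\}\mapsto\{(x_i,\|U_i\|)\}$, and fix $Q_0=\{(x_i,r_*)\}$ with all $d_{ij}>R+1$. Then $\mathsf p^{-1}(Q_0)$ misses $Y$, and $\mathsf p\circ\gamma_0$ is the inclusion of $\Gamma$. So each $\mathsf p\circ\gamma$ has mod $2$ degree $1$ over $Q_0$, and $\gamma(\Gamma)\not\subset Y$. As $\EE$ is bounded below on $X_0$, the claim follows.

By Lemma~\ref{lem:PS}, the set $\mathcal C=\{P\in X_0:\EE(P)=\mathbf c,\ \nabla\EE(P)=0\}$ is compact. Suppose that it contains no point with all $d_{ij}>R+1$ and $\partial_{\bx}\FF=0$. We reach a contradiction by means of two deformations.

\emph{Moving the points.} By Lemmas~\ref{lem:virial} and~\ref{lem:PS}, each $P\in\mathcal C$ has a direction $\mathbf v$ along which $\EE$, and every $d_{ij}$ equal to $R+1$, have negative derivative. In local coordinates, move $\bx$ along $\mathbf v$ with the $U_i$ fixed, by an amount given by a small continuous bump function supported near $P$. The resulting map is homotopic to the identity through maps preserving $Y$. It strictly decreases $\EE$ where the bump function is positive, and is the identity elsewhere.

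Finitely many of these sets of positivity cover $\mathcal C$. Let $\Psi$ be the composition of the corresponding maps. Then $\EE\circ\Psi\leq\EE$ on $X$, and the inequality is strict on $\mathcal C$. So there are $\delta_0>0$ and an open set $\mathcal W\supset\mathcal C$ on which $\EE\circ\Psi\leq\mathbf c-\delta_0$.

\emph{Moving the profiles.} Let $\Xi_s$ be the flow of $-\nabla\EE/(1+\|\nabla\EE\|)$. This field is bounded, continuous and locally Lipschitz in the $U_i$, so the flow is continuous and defined for all $s\geq0$. It fixes $\bx$. It also preserves $Y$, since $\EE=\sum J_q$ wherever some $J_q(x_i,U_i)<2a$, and there no $J_q(x_i,U_i)$ increases.

As $\mathcal C$ is stationary, it has an open neighborhood $\mathcal W'$ with $\Xi_s(\mathcal W')\subset\mathcal W$ for $s\in[0,1]$. By Lemma~\ref{lem:PS}, $\|\nabla\EE\|$ is bounded away from $0$ on the part of $X_0\setminus\mathcal W'$ where $\EE$ is close to $\mathbf c$. Hence, for small $\delta\in\left]0,\delta_0\right[$,
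\[
\Xi_1\big(\{\EE\leq\mathbf c+\delta\}\big)\subset Y\cup\mathcal W\cup\{\EE\leq\mathbf c-\delta\}.
\]
Choose $\gamma$ with $\EE\leq\mathbf c+\delta$ on $\gamma(\Gamma)\setminus Y$. Then $\Psi\circ\Xi_1\circ\gamma$ is in the same homotopy class, and $\EE\leq\mathbf c-\delta$ on its image outside $Y$. This contradicts the definition of $\mathbf c$.

Therefore $\FF$ has an interior critical point, and Proposition~\ref{prop:red}(c) gives a solution of \eqref{eq:main}. Its energy is within $k\varepsilon$ of $\sum f_p(x_i,\xi_i)$, and we may assume that $\varepsilon\leq a$. Since $f_p>2a$, the bounds hold with $a'=\max f_p+a$.
\end{proof}

\section{Multiplicity of solutions to the Yamabe problem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix an integer $K>a'/a$. Given $N$, apply Theorem~\ref{thm:general} with $k=K,K^2,\dots,K^N$. The intervals $[ak,a'k]$ are disjoint, so $\mathfrak n(g_t)\geq N$ for all small $t$.
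\end{proof}

Since $m>b$, the exponent $p=\frac{2m}{m-2}$ is subcritical on $\R^b$. So $\Delta\mathsf Q+\mathsf Q=\mathsf Q^{p-1}$ has a unique positive radial solution in $H^1(\R^b)$. Its linearization $\Delta+1-(p-1)\mathsf Q^{p-2}$ has no radial kernel and exactly one negative eigenvalue $-\nu_0$, see \cite{Kw,We}. We set
\begin{equation}\label{eq:nu}
\nu=\tfrac{m-2}{4(m-1)}\,\nu_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In both cases $S_0$ is a function of $x$ alone, and
\[
V_x(y)=S_0(x)^{1/(p-2)}\,\mathsf Q\big(\sqrt{S_0(x)}\,y\big)
\]
solves $\LL_xV=V^{p-1}$. In case (ii), expand in eigenfunctions of $\Delta_{F_x}$. The linearization at $V_x$ has a radial kernel only if $\nu_0S_0(x)=\nu\,\scal(F_x)$ is an eigenvalue of $\Delta_{F_x}$, which is excluded. By Lemma~\ref{lem:radial}, $V_x$ is an admissible family with $n=0$, and Theorem~\ref{thm:nondeg} applies.

In case (i), $S_t$ is a function on $B$. Since the fibers are minimal, $\Delta_{h_t}(u\circ\pi)=(t^2\Delta_{g_B}u)\circ\pi$, and all fibers have the same volume. Apply Theorem~\ref{thm:nondeg} to the identity map of $B$, with these $S_t$ and the same $p$. The fibers are now points, so $V_x$ is admissible. The solutions lift to solutions of \eqref{eq:main} on $M$, and their energies are all multiplied by the volume of a fiber. They therefore remain distinct.
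\end{proof}

\begin{example}
Let $\mathsf H\subsetneq\mathsf K\subsetneq\mathsf G$ be compact connected Lie groups. Endow $\mathsf G/\mathsf H\to\mathsf G/\mathsf K$ with compatible homogeneous metrics as in \cite{BP}, with $\scal(\mathsf K/\mathsf H)>0$. The fibers are totally geodesic and each $g_t$ is homogeneous, so Theorem~\ref{thm:B}(i) applies, with no normality assumption. For all small $t$ there are at least $c\,t^{-\dim\mathsf G/\mathsf K}$ pairwise non-isometric solutions in $[g_t]$, and at most one of them is $\mathsf G$-invariant. Similarly, the Ricci and pinching conditions in the second theorem of \cite{BP} can be replaced by $\scal_F>0$.
\end{example}

\begin{example}
Let $F$ be any closed connected manifold with a metric of positive scalar curvature, and let $B$ be any closed connected Riemannian manifold with $b\geq2$. Theorem~\ref{thm:A} applies to $F\times B$. It also applies to every bundle over $B$ with fiber $F$, with any horizontal distribution and any smooth family of metrics of positive scalar curvature on the fibers.
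\end{example}

\begin{example}\label{ex:circle}
For the homogeneous fibration $S^{m-1}\times S^1\to S^1$ with round fibers, Kobayashi \cite{Ko} and Schoen \cite{Sc} determined all solutions. Up to isometry, their number is comparable to $1/t$. So the exponent in Theorem~\ref{thm:B} cannot be improved when $b=1$.
\end{example}

\end{document}
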